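\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand*\Pcal{\mathcal P}
\newcommand*\Rbb{\mathbb R}
\newcommand*\Nbb{\mathbb N}
\newcommand*\NX{{N^1\!X}}
\newcommand*\eps{\varepsilon}
\newcommand*\cc{c_{\vartriangle}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Newtonian functions based on a quasi-Banach function lattice are shown to be quasi-continuous on every metric measure space that is a Borel subset of its completion. The lattice only needs to contain the characteristic functions of balls and to have locally absolutely continuous quasi-norm. Under these hypotheses, the Sobolev capacity is outer and continuous functions are dense. Without the Borel condition, all three conclusions can fail in $N^{1,p}$, and the first two can fail even on an Ahlfors regular space with a $1$-Poincar\'e inequality. Among rearrangement-invariant norms, local absolute continuity is also necessary. Locally Lipschitz functions need not be dense, even in $N^{1,p}$ on a compact space.
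\end{abstract}

\title[Quasi-continuity of Newtonian functions]{Quasi-continuity of Newtonian functions\\on non-complete metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

The Newtonian space $N^{1,p}$ of Shanmugalingam~\cite{Sha} serves as a first-order Sobolev space on a metric measure space $\Pcal$. It is built on the upper gradients of Heinonen and Koskela~\cite{HK}. Mal\'y~\cite{Mal1} developed the corresponding spaces $\NX$, where a quasi-Banach function lattice $X$ takes the place of $L^p$. Newtonian functions are defined at every point, and a basic question is whether all of them are \emph{quasi-continuous}, i.e., continuous after an open set of arbitrarily small capacity has been removed. For $N^{1,p}$ on a general metric measure space, the question dates from the late 1990s, see the account in Bj\"orn, Bj\"orn and Mal\'y~\cite{BBM}.

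Bj\"orn, Bj\"orn and Shanmugalingam~\cite{BBS} gave a positive answer for proper spaces in which continuous functions are dense in $N^{1,p}$. Mal\'y~\cite[Corollary~4.6]{Mal} proved that all functions in $\NX$ are quasi-continuous if $\Pcal$ is locally compact, $X$ has the Vitali--Carath\'eodory property, and continuous functions are dense in $\NX$. Non-complete spaces with doubling measures and Poincar\'e inequalities were studied by Bj\"orn and Bj\"orn~\cite{BB1}. The strongest result known to us is due to Eriksson-Bique and Poggi-Corradini~\cite{EP}. They showed that if $\Pcal$ is locally complete and $X=L^p$ with $1\le p<\infty$, then all Newtonian functions are quasi-continuous, the capacity is outer, and continuous functions are dense.

We prove that \emph{these three conclusions hold whenever $\Pcal$ is a Borel subset of its completion and $X$ is a quasi-Banach function lattice that contains the characteristic functions of balls and has locally absolutely continuous quasi-norm} (Theorem~\ref{thm:main} and Corollary~\ref{cor:dense}). Locally complete spaces are those that are open in their completion, so the result is new already for $L^p$. For general lattices, it is new even if $\Pcal$ is compact, since density of continuous functions is no longer a hypothesis. It applies, for example, to the Lorentz spaces $L^{p,q}$ with $0<p,q<\infty$ and to Orlicz spaces with a doubling Young function.

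One would like to omit the Borel condition as well, but this is impossible. Thus, \emph{the question for general metric measure spaces has a negative answer for every $p\in[1,\infty)$}. In Example~\ref{exa:fan}, all three conclusions fail on a compact planar set from which a null set has been removed. In Theorem~\ref{thm:PI}, quasi-continuity and the outer property fail on an Ahlfors regular space that supports a $1$-Poincar\'e inequality. Both constructions use the axiom of choice.

The hypothesis on $X$ is sharp in the following sense. A rearrangement-invariant norm yields quasi-continuity on all compact spaces if and only if it is locally absolutely continuous (Theorem~\ref{thm:ri}). This extends counterexamples for $L^\infty$ in~\cite{BBM} and in Bj\"orn and Bj\"orn~\cite{BB2}. Furthermore, continuous functions cannot be replaced by locally Lipschitz ones in the density statement. Example~\ref{exa:Lip} gives a negative answer to the question in~\cite[Section~1]{EP} whether Lipschitz functions are dense in $N^{1,p}$ on every complete separable space.

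The proofs in~\cite{BBS,EP,Mal} pass to limits of curves by the Arzel\`a--Ascoli theorem. In a non-complete space, such a limit may leave the space. We keep the path integral test functions of~\cite{BBS} and the idea from~\cite{EP} of penalizing curves that stay long outside large compact sets. Instead of taking a limit of the given curves, however, we assemble a new curve from pieces that are known to lie in $\Pcal$. The pieces are obtained from the determinacy of a Borel game.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and lists the results that we quote. Section~\ref{sec:curves} deals with curves in Borel spaces, and Section~\ref{sec:capacity} derives an estimate for the capacity. Quasi-continuity is proven in Section~\ref{sec:qc} and density of continuous functions in Section~\ref{sec:density}. Sections~\ref{sec:ri} and~\ref{sec:nonBorel} concern the sharpness of the hypotheses on $X$ and on $\Pcal$, respectively.

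\section{Preliminaries}
\label{sec:prelim}

Throughout, $\Pcal=(\Pcal,d,\mu)$ is a metric space with a complete Borel regular measure that is positive and finite on balls. In particular, $\Pcal$ is separable. Balls are open. We call $\Pcal$ a \emph{Borel space} if it is a Borel subset of its completion $\widehat\Pcal$. In that case, all finite Borel measures on $\Pcal$ and on its finite powers are inner regular with respect to compact sets, so Luzin's theorem holds with compact sets. We fix a Borel probability measure $m$ on $\Pcal$ with the same null sets as $\mu$.

A \emph{quasi-Banach function lattice} $X$ consists of the measurable functions for which a given quasi-norm $\|\cdot\|_X$ is finite. The quasi-norm vanishes exactly on the functions that are zero a.e., and $\|f\|_X\le\|g\|_X$ whenever $|f|\le|g|$ a.e. If $\cc\ge1$ denotes the constant in its triangle inequality, then it is also required that
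\begin{equation}
\label{eq:RF}
 \Bigl\|\sum_{n=1}^\infty |f_n|\Bigr\|_X\le\sum_{n=1}^\infty \cc^n\|f_n\|_X .
\end{equation}
As in~\cite{BBM,Mal}, we assume that $\|f_n-f\|_X\to0$ implies $\|f_n\|_X\to\|f\|_X$. Our main hypothesis on $X$ is the following.
\begin{itemize}
\item[(LAC)] For every ball $B$, we have $\chi_B\in X$, and $\|f\chi_{E_n}\|_X\to0$ whenever $f\in X$ and the measurable sets $E_n\subset B$ decrease to a null set.
\end{itemize}
By~\cite[Proposition~2.1]{Mal}, (LAC) implies the \emph{Vitali--Carath\'eodory property}: every measurable $f:\Pcal\to[-\infty,\infty]$ satisfies
\begin{equation}
\label{eq:VC}
 \|f\|_X=\inf\{\|v\|_X: v\ge|f|\text{ everywhere and $v$ is lsc}\},
\end{equation}
where lsc stands for lower semicontinuous.

A \emph{curve} is a rectifiable continuous map of a compact interval into $\Pcal$, possibly constant. For a Borel function $\rho\ge0$, we write $\ell_\rho(\gamma)=\int_\gamma\rho\,ds$ and call this the \emph{$\rho$-length} of $\gamma$. A Borel function $g\ge0$ is an \emph{upper gradient} of $u:\Pcal\to[-\infty,\infty]$ if $|u(x)-u(y)|\le\ell_g(\gamma)$ for every non-constant curve $\gamma$ from $x$ to $y$. The left-hand side is read as $\infty$ if either value is infinite. The \emph{Newtonian space} $\NX$ consists of the everywhere defined measurable functions with
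\[
 \|u\|_\NX=\|u\|_X+\inf_g\|g\|_X<\infty,
\]
where $g$ runs over the upper gradients of $u$. We write $N^{1,p}=N^1L^p$. The infimum does not change if we admit \emph{weak upper gradients}, i.e., measurable $g$ for which the inequality holds on all non-constant curves of finite $\rho$-length for some Borel $\rho\in X$, see~\cite[Corollary~5.7]{Mal1}. If $u,v\in\NX$ have upper gradients $g,h\in X$, then $|u|h+|v|g$ is a weak upper gradient of $uv$ by the product rule~\cite[Theorem~A.1]{Mal}.

The \emph{Sobolev capacity} of $E\subset\Pcal$ is $C_X(E)=\inf\{\|w\|_\NX:w\ge1\text{ on }E\}$. By truncation, it suffices to consider $\chi_E\le w\le1$. The capacity is \emph{outer} if $C_X(E)$ is always the infimum of $C_X(G)$ over the open sets $G\supset E$. By adding upper gradients, we obtain from~\eqref{eq:RF} that
\begin{equation}
\label{eq:sums}
 C_X\Bigl(\bigcup_{n=1}^\infty E_n\Bigr)\le\sum_{n=1}^\infty\cc^nC_X(E_n),
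 \qquad
 \Bigl\|\sum_{n=1}^\infty v_n\Bigr\|_\NX\le\sum_{n=1}^\infty\cc^n\|v_n\|_\NX,
\end{equation}
where the real-valued series $\sum_n v_n$ is assumed to converge everywhere.

A function $u$ is \emph{weakly quasi-continuous} if there are sets $G$ of arbitrarily small capacity such that $u|_{\Pcal\setminus G}$ is real-valued and continuous. It is \emph{quasi-continuous} if these sets can be taken open. The following facts hold for all $\Pcal$ and $X$.

\begin{pro}[{\cite[Theorem~1.2]{BBM} and \cite[Proposition~4.5]{Mal}}]
\label{pro:known}
If all functions in $\NX$ are quasi-continuous, then $C_X$ is outer. If continuous functions are dense in $\NX$, then all functions in $\NX$ are weakly quasi-continuous.
\end{pro}

We will use (LAC) through~\eqref{eq:VC} and the next lemma.

\begin{lem}
\label{lem:AC}
Assume \textup{(LAC)} and let $B$ be a ball.
\begin{itemize}
\item[(a)] If $f\chi_B\in X$, then $\|f\chi_{B\cap E}\|_X\to0$ as $m(E)\to0$.
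\item[(b)] Let $v\in\NX$ be bounded and vanish outside $B$. If $0\le w_n\le1$ and $\|w_n\|_\NX\to0$, then $\|vw_n\|_\NX\to0$.
\end{itemize}
\end{lem}

\begin{proof}
If (a) fails, then $\|f\chi_{B\cap E_n}\|_X\ge c>0$ for some sets with $m(E_n)<2^{-n}$. The sets $B\cap\bigcup_{k\ge n}E_k$ then violate (LAC).

In (b), let $g\in X$ be an upper gradient of $v$. Every curve splits into finitely many subcurves, each lying in $2B$ or outside $B$. Hence, $g\chi_{2B}$ is an upper gradient of $v$ too. By the product rule, it suffices to show that $\|w_ng\chi_{2B}\|_X\to0$. This follows from (a) and from $w_ng\chi_{2B}\le Mw_n+g\chi_{2B\cap\{g>M\}}$, if we let first $n\to\infty$ and then $M\to\infty$.
\end{proof}

Finally, we need Martin's theorem on Borel determinacy~\cite{Mar}, in the form of Kechris~\cite[Theorem~20.5]{Kec}. Suppose that two players alternately choose elements of an arbitrary set, with perfect information and under rules that always leave a legal move. Give the set of infinite runs the topology induced by the product of discrete topologies. If the runs won by the first player form a Borel set, then one of the players has a winning strategy.

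\section{Curves in Borel spaces}
\label{sec:curves}

In this section, $\Pcal$ is a Borel space. We will show that the points that can be reached from a compact set by short curves are essentially exhausted by compact sets of pairs of endpoints. In a complete space, this could be deduced from the theory of analytic sets, cf.\ J\"arvenp\"a\"a, J\"arvenp\"a\"a, Rogovin, Rogovin and Shanmugalingam~\cite{JJRRS}. In a Borel space, the set of curves is in general only coanalytic, so another argument is needed.

For $H\subset\Pcal\times\Pcal$ and $S\subset\Pcal$, let $H[S]=\{y:(x,y)\in H\text{ for some }x\in S\}$.

\begin{df}
Let $V\subset\Pcal$ be compact. A \emph{$(\rho,r)$-link from $V$} is a compact set $H\subset V\times\Pcal$ such that for each $(x,y)\in H$ there is a curve $\gamma$ from $x$ to $y$ with $\ell_\rho(\gamma)\le r$. Given a Borel set $N$, a curve $\gamma$ is \emph{$N$-generic} if its endpoints lie outside $N$ and $\int_\gamma\chi_N\,ds=0$.
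\end{df}

\begin{pro}
\label{pro:links}
Let $\rho:\Pcal\to(0,\infty]$ be lsc with $\inf\rho>0$, let $V\subset\Pcal$ be compact, and let $r>0$. Then, there are $(\rho,r)$-links $H_1\subset H_2\subset\cdots$ from $V$ and a Borel null set $N$ such that every $N$-generic curve $\gamma$ that starts in $V$ and has $\ell_\rho(\gamma)<r$ ends in $\bigcup_jH_j[V]$.
\end{pro}

Two lemmata precede the proof. A \emph{box} is a product of three Borel subsets of $\Pcal$. A Borel probability measure $\sigma$ on $\Pcal^3$ is \emph{admissible} if its marginals $\sigma^0,\sigma^1,\sigma^2$ are absolutely continuous with respect to $m$. The first lemma is a variant of the duality for marginal problems, see Kellerer~\cite{Kel}. Related covering properties of rectangles appear in Erdos, Katavolos and Shulman~\cite{EKS}.

\begin{lem}
\label{lem:cover}
Let $T\subset\Pcal^3$ be the intersection of a box and a closed set, and let $\mathcal F$ be a family of boxes. Suppose that every admissible measure concentrated on $T$ gives positive mass to some member of $\mathcal F$. Then, there is a Borel null set $N$ such that countably many members of $\mathcal F$ cover $T\cap(\Pcal\setminus N)^3$.
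\end{lem}

\begin{proof}
The pseudometric $\sum_{i=0}^2m(A_i\mathbin\triangle A_i')$ on boxes is separable, and every admissible measure is a continuous function of the box. Hence, the hypothesis remains true for a countable dense subfamily $\mathcal F_0\subset\mathcal F$.

By Luzin's theorem, there are compact sets $K_j$ with $m(K_j)\to1$ on which the characteristic functions of all sides of the boxes in $\mathcal F_0$, and of the box defining $T$, are continuous. Then, $F_j=(T\setminus\bigcup\mathcal F_0)\cap K_j^3$ is compact. It suffices to find a Borel null set $N_j$ that contains at least one coordinate of each point of $F_j$. Indeed, we can then take $N=\bigcup_jN_j\cup(\Pcal\setminus\bigcup_jK_j)$.

Assume that $F_j\ne\emptyset$. For $\varphi\in C(F_j)$, let $P(\varphi)$ be the infimum of $\int_{K_j}f\,dm$ over the non-negative $f\in C(K_j)$ such that
\[
 \varphi(x_0,x_1,x_2)\le f(x_0)+f(x_1)+f(x_2)\quad\text{on }F_j.
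\]
The functional $P$ is sublinear and vanishes on non-positive functions. The Hahn--Banach theorem gives a linear functional that is dominated by $P$ and agrees with it at $1$. This functional is positive, so it is a measure on $F_j$ of mass $P(1)$. Its marginals are at most $m$, and it gives no mass to any member of $\mathcal F_0$. Therefore, $P(1)=0$. Choose competitors $f_n$ for $P(1)$ with $\int_{K_j} f_n\,dm<2^{-n}$, and let $N_j=\{x\in K_j:\sum_nf_n(x)=\infty\}$.
\end{proof}

For an lsc function $\rho\ge1$, put $\delta(x,y)=\sup_f|f(x)-f(y)|$, where $f$ runs over the continuous real functions on $\Pcal$ with upper gradient $\rho$. Then, $\delta$ is lsc on $\Pcal\times\Pcal$ and satisfies the triangle inequality. Moreover, $d\le\delta$, and $\delta(x,y)\le\ell_\rho(\gamma)$ for every curve $\gamma$ from $x$ to $y$.

\begin{lem}
\label{lem:delta}
If $\gamma:[0,1]\to\Pcal$ satisfies $\delta(\gamma(t),\gamma(t'))\le r|t-t'|$ for all $t,t'$, then $\gamma$ is a curve with $\ell_\rho(\gamma)\le r$.
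\end{lem}

\begin{proof}
The map $\gamma$ is Lipschitz. Let $t$ be a point where its metric derivative $|\gamma'|(t)$ exists, and let $0<c<\rho(\gamma(t))$. For small $\eta>0$, the function $c\min\{d(\cdot,\gamma(t)),\eta\}$ has the upper gradient $c\chi_{B(\gamma(t),2\eta)}\le\rho$. Hence, $c|\gamma'|(t)\le r$. It follows that $\ell_\rho(\gamma)=\int_0^1\rho(\gamma(t))|\gamma'|(t)\,dt\le r$.
\end{proof}

In the game below, one player proposes a midpoint of a curve and the other selects a half. Such a bisection is familiar from Savitch's reachability test~\cite{Sav}. Here, the points are replaced by measures.

\begin{proof}[Proof of Proposition~\ref{pro:links}]
After multiplying $\rho$ and $r$ by a constant, we may assume that $\rho\ge1$. By a link we mean a $(\rho,r)$-link from $V$. Finite unions of links are links, so there is an increasing sequence of links $H_j$ for which $m(H_j[V])$ tends to the supremum over all links. Put $W=\Pcal\setminus\bigcup_jH_j[V]$. Then,
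\begin{equation}
\label{eq:maximal}
 m(H[V]\cap W)=0\quad\text{for every link }H.
\end{equation}

\emph{Step 1: The game.} Let $A_0=V$ and $A_0'=W$. In round $n=0,1,\dots$, player~I chooses an admissible measure $\sigma_n$ concentrated on
\[
 T_n=\{(x_0,x_1,x_2)\in A_n\times\Pcal\times A_n':
 \delta(x_i,x_{i+1})\le2^{-n-1}r\text{ for }i=0,1\}.
\]
Player~II answers with a \emph{side} $i\in\{0,1\}$ and with Borel sets $A_{n+1},A_{n+1}'$ such that
\[
 \sigma_n(\{x_i\in A_{n+1},\ x_{i+1}\in A_{n+1}'\})>0
 \quad\text{and}\quad
 \diam(A_{n+1}\cup A_{n+1}')\le2^{-n}r.
\]
Any two sets that satisfy the first condition have subsets that satisfy both. This is seen by partitioning $\Pcal$ into countably many Borel sets of diameter at most $2^{-n-2}r$. In particular, II can always move, on either side. Player~I may resign instead of choosing a measure. In that case, I loses and the run is completed by dummy moves.

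Suppose that I never resigns, and write $Q_n=A_n\cup A_n'$. The set $Q_{n+1}$ meets $A_n$ if the side is $0$, and it meets $A_n'$ if the side is $1$. Hence,
\begin{equation}
\label{eq:diam}
 \diam\bigcup_{k\ge n}Q_k\le2^{2-n}r\quad\text{for }n\ge1.
\end{equation}
Thus, the sets $Q_n$ converge to a point $z\in\widehat\Pcal$, which depends continuously on the run. Player~I wins if and only if $z\in\Pcal$. Since $\Pcal$ is Borel in $\widehat\Pcal$, one of the players has a winning strategy. By a \emph{position of level $n$} we mean the record of the first $n$ rounds of a run in which I has not resigned so far.

\emph{Step 2: If II has a winning strategy, then the proposition holds.} We select countably many positions consistent with the strategy, beginning with the empty one. Let $p$ be a selected position of level $n$. Each legal measure $\sigma_n$ gives positive mass to the box $\{x_i\in A_{n+1},\ x_{i+1}\in A_{n+1}'\}$ determined by the answer of II. By Lemma~\ref{lem:cover}, countably many of these boxes cover $T_n\cap(\Pcal\setminus N_p)^3$ for some Borel null set $N_p$. For each of them, we select one extension of $p$ by a round that produces it. Let $N$ be the union of the sets $N_p$ over all selected positions.

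Suppose that $\gamma_0$ is an $N$-generic curve from $V$ to $W$ with $\ell_\rho(\gamma_0)<r$. Assume inductively that we have a selected position of level $n$ and an $N$-generic subcurve $\gamma_n$ from $A_n$ to $A_n'$ with $\ell_\rho(\gamma_n)<2^{-n}r$. We can divide $\gamma_n$ at a point outside $N$ into two curves of $\rho$-length less than $2^{-n-1}r$. This is trivial if $\gamma_n$ is constant. Otherwise, the length condition holds on an interval of arc length parameters, and almost all of them correspond to points outside $N$.

The initial point, the dividing point and the terminal point form a triple in $T_n\cap(\Pcal\setminus N)^3$. The triple lies in the box of a selected extension. We pass to this extension and let $\gamma_{n+1}$ be the first or the second part of $\gamma_n$, according to the side.

The resulting run follows the strategy of II. The nested curves $\gamma_n$ have a common point in $\Pcal$, their lengths tend to zero, and their endpoints lie in $Q_n$. Hence, this point is $z$ and I wins, which is a contradiction. So $N$ has the required property.

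It remains to show that I has no winning strategy. We assume the contrary and construct a link that violates~\eqref{eq:maximal}. From now on, all positions are consistent with a fixed winning strategy of I.

\emph{Step 3: Finitely many answers almost suffice.} For a position $p$ of level $n$, let $A_p,A_p'$ be its last pair of sets and let $\sigma_p$ be the next move of I. We regard the marginals of $\sigma_p$ as elements of $L^1(m)$. Fix $i\in\{0,1\}$. We claim that $(\sigma_p^i,\sigma_p^{i+1})$ lies in the closed convex hull of the pairs $(\sigma_q^0,\sigma_q^2)$, where $q$ runs over the extensions of $p$ by one round with side $i$.

Otherwise, there are bounded Borel functions $f,f'$ and $a\in\Rbb$ such that
\[
 \int f\,d\sigma_q^0+\int f'\,d\sigma_q^2\le a<\int f\,d\sigma_p^i+\int f'\,d\sigma_p^{i+1}
\]
for all these $q$. For some rational $t$, the set $\{f(x_i)>t,\ f'(x_{i+1})>a-t\}$ then has positive $\sigma_p$-measure. So II can move to a position $q$ with $A_q\subset\{f>t\}$ and $A_q'\subset\{f'>a-t\}$. Since $\sigma_q^0(A_q)=\sigma_q^2(A_q')=1$, this contradicts the first inequality.

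Put $e_n=4^{-n}/2$. By the claim, there are a finite set $\mathcal S_i(p)$ of such extensions and weights $\lambda_q\ge0$ with sum $1$ such that
\begin{equation}
\label{eq:convex}
 \Bigl\|\sigma_p^i-\sum_{q\in\mathcal S_i(p)}\lambda_q\sigma_q^0\Bigr\|_{L^1(m)}
 +\Bigl\|\sigma_p^{i+1}-\sum_{q\in\mathcal S_i(p)}\lambda_q\sigma_q^2\Bigr\|_{L^1(m)}\le e_{n+1}.
\end{equation}
Choose also a compact set $K_p\subset\{(x,y)\in A_p\times A_p':\delta(x,y)\le2^{-n}r\}$ with $\sigma_p(\{(x_0,x_2)\in K_p\})\ge1-e_n$.

Fix $k\ge0$. For positions $p$ of level $n\le k$, we define compact sets $R_p^k\subset\Pcal\times\Pcal$ by backward induction. If $n=k$, let $R_p^k=K_p$. If $n<k$, put $U_i=\bigcup_{q\in\mathcal S_i(p)}R_q^k$ and
\[
 R_p^k=\{(x,y):(x,x')\in U_0\text{ and }(x',y)\in U_1\text{ for some }x'\}.
\]
Then,
\begin{equation}
\label{eq:Hall}
 \sigma_p^2(R_p^k[S])\ge\sigma_p^0(S)-e_n\quad\text{for every compact }S\subset\Pcal.
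\end{equation}
For $n=k$, this follows from the choice of $K_p$. For $n<k$, the induction hypothesis and~\eqref{eq:convex} give $\sigma_p^{i+1}(U_i[S])\ge\sigma_p^i(S)-2e_{n+1}$. We apply this with $i=0$ to $S$ and with $i=1$ to $U_0[S]$, and use that $4e_{n+1}=e_n$.

Let $o$ be the empty position and $L_k=R_o^k\cap(V\times\Pcal)$. As $\sigma_o^0(V)=1$, we obtain from~\eqref{eq:Hall} that
\begin{equation}
\label{eq:half}
 \sigma_o^2(L_k[V])\ge\tfrac12\quad\text{for all }k.
\end{equation}

\emph{Step 4: Passing to the limit.} Let $(x^j,y^j)\in L_{k_j}$, where $k_j\to\infty$. We will show that a subsequence converges in $\Pcal\times\Pcal$ to the pair of endpoints of a curve of $\rho$-length at most $r$.

For a finite binary word $s$, let $I_s\subset[0,1]$ be the corresponding closed dyadic interval. Unwinding the definition of $R_o^{k_j}$, we find positions $p_s^j$ for the words of length $|s|\le k_j$, with $p_\emptyset^j=o$ and $p_{si}^j\in\mathcal S_i(p_s^j)$. We also find points $\xi_j(t)$ for $t\in2^{-k_j}\mathbb Z\cap[0,1]$, with $\xi_j(0)=x^j$ and $\xi_j(1)=y^j$, such that
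\[
 (\xi_j(t),\xi_j(t'))\in K_{p_s^j}\quad\text{if }I_s=[t,t']\text{ and }|s|=k_j.
\]
In particular, $\delta(\xi_j(t),\xi_j(t'))\le r|t-t'|$ whenever both points are defined.

For each $s$, there are only finitely many possible values of $p_s^j$. After passing to a diagonal subsequence, $p_s^j$ equals a fixed position $p_s$ for all large $j$. For every infinite binary word $b$, the positions $p_{b|n}$ make up a run that follows the strategy of I. Its limit point $z(b)$ therefore lies in $\Pcal$.

Let $n\ge1$ and let $t\in I_{b|n}$ be dyadic. For large $j$, the point $\xi_j(t)$ lies in $A_q\cup A_q'$ for some position $q$ that extends $p_{b|n}$. Two applications of~\eqref{eq:diam} give
\begin{equation}
\label{eq:close}
 d(\xi_j(t),z(b))\le2^{3-n}r\quad\text{for all large }j.
\end{equation}
Taking for $b$ a binary expansion of $t$, we see that $\gamma(t)=\lim_j\xi_j(t)$ exists in $\Pcal$ for every dyadic $t$. The map $\gamma$ is $r$-Lipschitz, so it extends continuously to $\gamma:[0,1]\to\widehat\Pcal$. By~\eqref{eq:close}, we have $\gamma(t)=z(b)$ for every $t\in[0,1]$ with binary expansion $b$. Thus, all of $\gamma$ lies in $\Pcal$. Since $\delta$ is lsc, $\delta(\gamma(t),\gamma(t'))\le r|t-t'|$ holds first for dyadic and then for all $t,t'$. Lemma~\ref{lem:delta} yields $\ell_\rho(\gamma)\le r$.

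As each $L_k$ is compact, it follows that $\bigcup_kL_k$ is relatively compact in $V\times\Pcal$ and that
\[
 H=\bigcap_{n=1}^\infty\overline{\bigcup_{k\ge n}L_k}
\]
is a link. Since $V$ is compact, $H[V]$ contains every point that lies in infinitely many of the sets $L_k[V]$. So $\sigma_o^2(H[V])\ge1/2$ by~\eqref{eq:half}. However, $\sigma_o^2$ is concentrated on $W$ and absolutely continuous with respect to $m$. This contradicts~\eqref{eq:maximal}.
\end{proof}

\section{Sobolev capacity}
\label{sec:capacity}

A set that cannot be reached by curves of small $\rho$-length should have small capacity. The usual test function is an infimum of path integrals, as in~\cite{BBS}, but its measurability is unclear in a Borel space. Proposition~\ref{pro:links} allows us to replace it by a measurable majorant.

\begin{lem}
\label{lem:cap}
Let $\Pcal$ be a Borel space and assume \textup{(LAC)}. Let $B$ be a ball, let $V\subset\Pcal$ be compact, and let $\rho$ be lsc with $\inf\rho>0$. Suppose that $E\subset B$ and that $\ell_\rho(\gamma)\ge1$ for every curve from $V$ to $E$. Then,
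\[
 C_X(E)\le c_B\bigl(\|\chi_{2B\setminus V}\|_X+\|\rho\chi_{2B}\|_X\bigr),
\]
where $c_B$ depends only on $\cc$ and on the radius of $B$.
\end{lem}

\begin{proof}
Fix $\eps>0$, and let $\rho_1=\rho$ and $V_1=V$. Given an lsc function $\rho_n\ge\rho$ and a compact set $V_n$, put
\[
 w_n(x)=\min\Bigl\{1,\inf_\gamma\ell_{\rho_n}(\gamma)\Bigr\},
\]
where $\gamma$ runs over the curves from $V_n$ to $x$. Concatenation of curves shows that $\rho_n$ is an upper gradient of $w_n$.

Apply Proposition~\ref{pro:links} to $\rho_n$, $V_n$ and each rational $r\in(0,1)$. Denote the resulting $\sigma$-compact set $\bigcup_jH_j[V_n]$ by $Y_{n,r}$, and let $N_n$ be the union of the resulting null sets. The function
\[
 f_n(x)=\inf\bigl(\{1\}\cup\{r:x\in Y_{n,r}\}\bigr)
\]
is Borel and $w_n\le f_n$. By~\eqref{eq:VC}, there is an lsc function $\varphi_n\ge0$ that is infinite on $N_n$ and satisfies $\|\varphi_n\|_X<(2\cc)^{-n}\eps$. Set
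\[
 \rho_{n+1}=\rho_n+\varphi_n\quad\text{and}\quad V_{n+1}=V_n\cap\{\varphi_n\le1\}.
\]
Any curve of finite $\rho_{n+1}$-length from $V_{n+1}$ to a point outside $N_n$ is $N_n$-generic. Hence, $f_n\le w_{n+1}$ outside $N_n$. Consequently, $w=\sup_nw_n$ equals $\sup_nf_n$ a.e., so $w$ is measurable.

Let $\varphi=\sum_n\varphi_n$. Then, $\|\varphi\|_X\le\eps$, and $\rho+\varphi$ is an upper gradient of every $w_n$ and hence of $w$. We have $w=1$ on $E$. If $x\in V$ and $\varphi(x)\le1$, then $x$ lies in every $V_n$ and $w(x)=0$. Thus, $w\le\chi_{\Pcal\setminus V}+\varphi$.

Let $\eta$ be a Lipschitz function with $\chi_B\le\eta\le\chi_{(3/2)B}$, whose Lipschitz constant depends only on the radius of $B$. We split a given curve into finitely many subcurves, each lying in $2B$ or in $\{\eta=0\}$, and apply the product rule along them. This shows that
\[
 \bigl(\rho+\varphi+\Lip(\eta)(\chi_{\Pcal\setminus V}+\varphi)\bigr)\chi_{2B}
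\]
is an upper gradient of $\eta w$. Since $C_X(E)\le\|\eta w\|_\NX$, the estimate follows as $\eps\to0$.
\end{proof}

\section{Quasi-continuity of Newtonian functions}
\label{sec:qc}

We first find a large closed set on which a given function is continuous. The lattice $X$ plays no role at this stage.

\begin{pro}
\label{pro:closed}
Let $\Pcal$ be a Borel space and let $u$ be measurable and finite a.e., with an lsc upper gradient $h\ge1$. Let $L>0$ and $\eps_0,\eps_1,\ldots>0$. Then, there are Borel sets $D_0\supset D_1\supset\cdots$ with $m(D_k)<\eps_k$ and the following property. If $F$ is the set of terminal points of the curves $\gamma$ that start outside $D_0$ and satisfy
\begin{equation}
\label{eq:good}
 \ell_h(\gamma)<L\quad\text{and}\quad\int_\gamma h\chi_{D_k}\,ds<2^{-k}L\quad\text{for all }k\ge1,
\end{equation}
then the restriction of $u$ to the closure $\overline F$ of $F$ in $\Pcal$ is real-valued and continuous.
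\end{pro}

\begin{proof}
\emph{Step 1: A tree of compact sets.} We construct a tree with finitely many nodes at each level $k\ge0$. Each node of level $k$ is labelled by a non-empty compact set $V$ on which $u$ is finite, with
\begin{equation}
\label{eq:small}
 \diam V\le2^{-k}\quad\text{and}\quad\diam u(V)\le2^{-k}.
\end{equation}
We denote a node by its label. We also construct Borel sets $E_k$ such that $m(E_k)<2^{-k-1}\min_{j\le k}\eps_j$.

By Luzin's theorem, $u$ is finite and continuous on a compact set $K_0$ whose complement $E_0$ has sufficiently small measure. Write $K_0$ as a finite union of compact sets satisfying~\eqref{eq:small} with $k=0$. These are the nodes of level $0$.

For each node $V$ of level $k$, apply Proposition~\ref{pro:links} to $h$, $V$ and $r=2^{-k}L$. We obtain a null set $N_V$ and links $H_j$. Put $Y_V=\bigcup_jH_j[V]$. Choose $H_V$ among the links $H_j$, and choose a compact set $K_{k+1}$ on which $u$ is finite and continuous, in such a way that
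\[
 E_{k+1}=(\Pcal\setminus K_{k+1})\cup\bigcup_{V\text{ of level }k}(Y_V\setminus H_V[V])
\]
has sufficiently small measure. Write $H_V[V]\cap K_{k+1}$ as a finite, possibly empty, union of compact sets that satisfy~\eqref{eq:small} at level $k+1$. These are the children of $V$.

Let $N$ be the union of all the sets $N_V$, and let $D_k=N\cup\bigcup_{j\ge k}E_j$. Then, $m(D_k)<\eps_k$.

\emph{Step 2: Each point of $F$ has a branch.} Let $y\in F$ be the terminal point of a curve $\gamma$ as in the statement, parametrized by arc length. By~\eqref{eq:good}, $\int_\gamma\chi_N\,ds=0$. We choose parameters $0=t_0\le t_1\le\cdots$ such that $y_k=\gamma(t_k)\notin D_k$ and the part of $\gamma$ after $t_k$ has $h$-length less than $2^{-k}L$.

If the part after $t_{k-1}$ already has $h$-length less than $2^{-k}L$, we take $t_k=t_{k-1}$, which is allowed since $D_k\subset D_{k-1}$. Otherwise, that part contains a terminal piece of $h$-length exactly $2^{-k}L$. By~\eqref{eq:good}, the piece has positive length outside $D_k$. We let $t_k$ be an interior parameter of the piece with $\gamma(t_k)\notin D_k$.

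The point $y_0$ lies in a node $V_0$ of level $0$. Suppose that $y_k$ lies in a node $V_k$ of level $k$. The curve $\gamma|_{[t_k,t_{k+1}]}$ is $N$-generic and has $h$-length less than $2^{-k}L$. Thus, $y_{k+1}\in Y_{V_k}\setminus E_{k+1}$, so $y_{k+1}$ lies in a child $V_{k+1}$ of $V_k$. We have found an infinite branch $(V_k)$ such that
\begin{equation}
\label{eq:branch}
 \max\{d(y,z),|u(y)-u(z)|\}\le(L+1)2^{-k}\quad\text{for all $k$ and all }z\in V_k.
\end{equation}

\emph{Step 3: Continuity.} Let $y^j\in F$ converge to $x\in\Pcal$. The levels of the tree are finite. After passing to a subsequence, there is therefore a branch $(V_k)$ whose node at any given level belongs to the branch of $y^j$ for all large $j$.

Each $z'\in V_{k+1}$ satisfies $(z,z')\in H_{V_k}$ for some $z\in V_k$. Going backwards, we find arbitrarily long finite sequences with $z_k\in V_k$ and $(z_k,z_{k+1})\in H_{V_k}$. Since $\prod_kV_k$ is compact and the links are closed, there is an infinite sequence with these properties. By~\eqref{eq:branch}, $d(x,z_k)\le(L+1)2^{-k}$, so $z_k\to x$.

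Join $z_k$ to $z_{k+1}$ by a curve of $h$-length, and hence length, at most $2^{-k}L$. Concatenate these curves from the $k$th one on and append the point $x$. The result is a curve in $\Pcal$ from $z_k$ to $x$ of $h$-length at most $2^{1-k}L$. Hence, $u(x)$ is finite and $|u(x)-u(z_k)|\le2^{1-k}L$. Together with~\eqref{eq:branch}, this gives
\[
 \limsup_{j\to\infty}|u(y^j)-u(x)|\le(3L+1)2^{-k}\quad\text{for every }k.
\]
The argument applies to any subsequence of the original sequence. Thus, $u(y^j)\to u(x)$ whenever $y^j\in F$ and $y^j\to x\in\Pcal$.

Finally, let $x^j\in\overline F$ converge to $x$. By what we have just shown, there are $y^j\in F$ with $d(x^j,y^j)+|u(x^j)-u(y^j)|<1/j$. Therefore, $u(x^j)\to u(x)$.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:main}
Let $\Pcal$ be a Borel subset of its completion and let $X$ be a quasi-Banach function lattice satisfying \textup{(LAC)}. Then, every $u\in\NX$ is quasi-continuous, and $C_X$ is an outer capacity.
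\end{thm}

\begin{proof}
By~\eqref{eq:VC}, $u$ has an lsc upper gradient $g\in X$. Let $h=g+1$, and fix a ball $B$ and $\eps>0$. Choose $L$ so that $\|h\chi_{2B}\|_X<\eps L$. By Lemma~\ref{lem:AC}(a), there are $\eps_k>0$ such that
\begin{alignat*}{2}
 \|\chi_{2B\cap U}\|_X&<\eps&\quad&\text{if }m(U)<\eps_0,\\
 2^kL^{-1}\|h\chi_{2B\cap U}\|_X&<(2\cc)^{-k}\eps&&\text{if }m(U)<\eps_k\text{ and }k\ge1.
\end{alignat*}
Let $D_k$ and $F$ be given by Proposition~\ref{pro:closed}. Choose a compact set $V\subset\Pcal\setminus D_0$ with $m(\Pcal\setminus V)<\eps_0$, and open sets $U_k\supset D_k$ with $m(U_k)<\eps_k$. The function
\[
 \rho=\frac hL\Bigl(1+\sum_{k=1}^\infty2^k\chi_{U_k}\Bigr)
\]
is lsc, $\rho\ge1/L$, and $\|\rho\chi_{2B}\|_X\le2\cc\eps$.

Every curve that starts in $V$ and has $\rho$-length less than $1$ satisfies~\eqref{eq:good}, so it ends in $F$. Lemma~\ref{lem:cap} therefore applies to the open set $G=B\setminus\overline F$ and gives $C_X(G)\le c_B(1+2\cc)\eps$. Moreover, $u|_{B\setminus G}$ is real-valued and continuous.

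Now cover $\Pcal$ by balls $B_n$, $n\ge1$. By the above, there are open sets $G_n$ with $C_X(G_n)<(2\cc)^{-n}\eps$ such that $u|_{B_n\setminus G_n}$ is continuous. Their union has capacity at most $\eps$ by~\eqref{eq:sums}. Since the balls are open, the restriction of $u$ to the complement of the union is continuous. Thus, $u$ is quasi-continuous, and $C_X$ is outer by Proposition~\ref{pro:known}.
\end{proof}

\section{Density of continuous functions}
\label{sec:density}

In~\cite{BBS,Mal}, quasi-continuity is deduced from density of continuous functions. We now prove the reverse implication, which needs no hypothesis on the metric space.

\begin{thm}
\label{thm:dense}
Let $\Pcal$ be arbitrary and assume \textup{(LAC)}. Then, all functions in $\NX$ are quasi-continuous if and only if $C_X$ is outer and continuous functions are dense in $\NX$.
\end{thm}

\begin{proof}
For an outer capacity, weak quasi-continuity and quasi-continuity coincide. In view of Proposition~\ref{pro:known}, we only need to prove that quasi-continuity implies density.

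Given a countable cover of $\Pcal$ by balls $B_j$, choose Lipschitz functions with $\chi_{B_j}\le\eta_j\le\chi_{2B_j}$ and put $\psi_j=\eta_j\prod_{i<j}(1-\eta_i)$. These functions form a locally finite Lipschitz partition of unity, and $\psi_j$ vanishes outside $2B_j$.

Suppose first that $u\in\NX$ is bounded. Write $\osc u(x)=\lim_{r\to0}\diam u(B(x,r))$, and assume that $\osc u\le a$ everywhere, where $a>0$. We claim that for every $\eps>0$ there is $v\in\NX$ such that
\begin{equation}
\label{eq:osc}
 \osc v\le\tfrac23a,\qquad|u-v|\le\tfrac23a,\qquad\|u-v\|_\NX\le\eps.
\end{equation}
Choose the balls $B_j$ so small that $|u-c_j|\le\frac23a$ on $2B_j$ for suitable constants $c_j$. The functions $u_j=\psi_j(u-c_j)$ belong to $\NX$, so they are quasi-continuous. By Lemma~\ref{lem:AC}(b), there are open sets $G_j$ and functions $w_j\in\NX$ with $\chi_{G_j}\le w_j\le1$ such that $u_j|_{\Pcal\setminus G_j}$ is continuous and $\|w_ju_j\|_\NX\le(2\cc)^{-j}\eps$. Let
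\[
 v=u-\sum_jw_ju_j=\sum_jc_j\psi_j+\sum_j(1-w_j)u_j.
\]
The last two inequalities in~\eqref{eq:osc} follow from $|u_j|\le\frac23a\psi_j$ and from~\eqref{eq:sums}.

The function $(1-w_j)u_j$ vanishes on the open set $G_j$. At a point $x\notin G_j$, its value and all its limit values lie between $0$ and $u_j(x)$. Its oscillation at any $x\in\Pcal$ is therefore at most $|u_j(x)|\le\frac23a\psi_j(x)$. Since the sums are locally finite, the first inequality in~\eqref{eq:osc} follows.

We iterate the claim, with the error $(2\cc)^{-n}\eps$ in the $n$th step. The resulting functions converge uniformly and their oscillations tend uniformly to zero. Hence, the limit is continuous. By~\eqref{eq:sums}, its distance from $u$ in $\NX$ is at most $\eps$.

Now let $u\in\NX$ be arbitrary, with an upper gradient $g\in X$. The set $\{|u|=\infty\}$ is null and meets no non-constant curve of finite $g$-length, so we may redefine $u$ as zero there. If $u$ vanishes outside a ball, then its truncations at the heights $\pm M$ converge to $u$ in $\NX$ by (LAC). Indeed, the difference is dominated by $|u|\chi_{\{|u|>M\}}$ and has the weak upper gradient $g\chi_{\{|u|>M\}}$. So such a function can be approximated by continuous ones.

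In general, take any partition of unity as above, and Lipschitz functions $\zeta_j$ with $\chi_{2B_j}\le\zeta_j\le\chi_{3B_j}$. Multiplication by $\psi_j$ is bounded on $\NX$. Hence, there are continuous $v_j\in\NX$ with $\|\psi_j(\zeta_ju-v_j)\|_\NX\le(2\cc)^{-j}\eps$. The function $\sum_j\psi_jv_j$ is continuous, and its distance from $u$ is at most $\eps$ by~\eqref{eq:sums}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:dense} together give the following.

\begin{cor}
\label{cor:dense}
If $\Pcal$ is a Borel space and $X$ satisfies \textup{(LAC)}, then continuous functions are dense in $\NX$.
\end{cor}

The approximating functions cannot in general be chosen locally Lipschitz.

\begin{exa}
\label{exa:Lip}
Equip $\Pcal=\{-1,1\}^\Nbb\times\prod_{n=1}^\infty[0,2^{-n}]$ with the product $\mu$ of the uniform probability measures and with the metric
\[
 d\bigl((\omega,y),(\omega',y')\bigr)=\sum_{n=1}^\infty\bigl(4^{-n}|\omega_n-\omega_n'|+|y_n-y_n'|\bigr).
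\]
The space is compact, so locally Lipschitz functions on it are Lipschitz. The coordinate $\omega$ is constant along every curve. Hence, the continuous function $u(\omega,y)=\sum_n\omega_ny_n$ has the upper gradient $1$.

For a continuous function $v$, put
\[
 \Lambda_n(v)=2^n\int_\Pcal\omega_n\bigl(v|_{y_n=2^{-n}}-v|_{y_n=0}\bigr)\,d\mu.
\]
The upper gradient inequality on the segments in the direction $y_n$ and Fubini's theorem show that $|\Lambda_n(v)|\le\|g\|_{L^1}$ for every upper gradient $g$ of $v$. Clearly, $\Lambda_n(u)=1$. If $v$ is Lipschitz, then changing the sign of $\omega_n$ changes $v$ by at most $2\cdot4^{-n}\Lip(v)$, whence $|\Lambda_n(v)|\le2^{1-n}\Lip(v)$. Thus, $\Lambda_n(u-v)\to1$. It follows that $\|u-v\|_{N^{1,p}}\ge1$ for every Lipschitz function $v$ and every $p\in[1,\infty)$.
\end{exa}

\section{Rearrangement-invariant spaces}
\label{sec:ri}

Let $Y$ be a rearrangement-invariant Banach function space over $(0,\infty)$ in the sense of Bennett and Sharpley~\cite{BS}. On every $\Pcal$, it induces a Banach function space $X$ by $\|f\|_X=\|f^*\|_Y$, where $f^*$ is the decreasing rearrangement, see~\cite[Theorem~II.4.9]{BS}. Within this class, our hypothesis on $X$ cannot be weakened.

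\begin{thm}
\label{thm:ri}
The following are equivalent:
\begin{itemize}
\item[(a)] $\|f^*\chi_{(0,t)}\|_Y\to0$ as $t\to0$ for every $f\in Y$;
\item[(b)] on every Borel space, all functions in $\NX$ are quasi-continuous;
\item[(c)] on every Borel space, continuous functions are dense in $\NX$;
\item[(d)] on every compact space, all functions in $\NX$ are weakly quasi-continuous.
\end{itemize}
\end{thm}

\begin{proof}
Since $(f\chi_E)^*\le f^*\chi_{[0,\mu(E))}$, condition (a) implies (LAC). Hence, the implications (a)$\Rightarrow$(b)$\Rightarrow$(d) and (a)$\Rightarrow$(c)$\Rightarrow$(d) follow from Theorem~\ref{thm:main}, Corollary~\ref{cor:dense} and Proposition~\ref{pro:known}. We assume that (a) fails and disprove (d).

Suppose first that $\|\chi_{(0,t)}\|_Y\ge c>0$ for all $t>0$. Here we argue as in~\cite[Theorem~1.1]{BBM}. Let $\Pcal=[0,1]$ with Lebesgue measure and the metric $|s-t|^{1/2}$. There are no non-constant curves, and every set of capacity less than $c$ is null. If $K$ is a nowhere dense compact set of positive measure, then $\chi_K\in\NX$ is not continuous on the complement of any null set.

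Suppose now that $\|\chi_{(0,t)}\|_Y\to0$ as $t\to0$. Take $f=f^*\in Y$ with $\|f\chi_{(0,t)}\|_Y>2$ for all $t>0$. By the Fatou property, there is a sequence $1=t_1>t_2>\cdots$ tending to zero such that $\|f\chi_{J_n}\|_Y>2$, where $J_n=(t_{n+1},t_n]$. The norm of $Y$ is given by duality with the associate space $Y'$, see~\cite[Theorem~I.2.7]{BS}. So there are functions $h_n\ge0$ on $J_n$ with $\|h_n\|_{Y'}\le1$ and $\int_{J_n} fh_n>2$. After averaging with $\chi_{J_n}/\|\chi_{J_n}\|_{Y'}$, we have $h_n>0$ on $J_n$, $\|h_n\|_{Y'}\le1$, and $\int_{J_n} fh_n>1$.

Put $a(0)=0$ and $a(t)=\int_{t_{n+1}}^th_n$ for $t\in J_n$. Let $\Pcal=[0,1]$ with Lebesgue measure. Define $d(s,t)=|a(s)-a(t)|$ if $s$ and $t$ lie in the same $J_n$, and $d(s,t)=a(s)+a(t)$ otherwise. Then, $\Pcal$ is a union of segments glued at $0$, with arc length $h_n\,dt$ on $J_n$. Their lengths $a(t_n)\le\|\chi_{J_n}\|_Y$ tend to zero, so $\Pcal$ is compact.

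If $v\in\NX$ has an upper gradient $g\in X$, then $|v(t)-v(0)|\le\int_{J_n}gh_n\le\|g\|_X$ for $t\in J_n$. Hence,
\[
 \sup|v|\le2\|g\|_X+\|v\|_X/\|\chi_\Pcal\|_X.
\]
The capacities of non-empty sets are thus bounded away from zero, so every weakly quasi-continuous function is continuous. Now let $u(0)=0$ and $u(t)=\min\{1,\int_{t_{n+1}}^tfh_n\}$ for $t\in J_n$. This function is bounded and has the upper gradient $f$, so $u\in\NX$. It is discontinuous, since $u(t_n)=1$ and $d(t_n,0)\to0$.
\end{proof}

For example, quasi-continuity fails for the weak Lebesgue space $L^{p,\infty}$, $1<p<\infty$, on a compact geodesic tree. This happens although $L^{p,\infty}$ has the Vitali--Carath\'eodory property by~\cite[Proposition~2.1]{Mal}. That this property alone is insufficient was shown in~\cite{BB2}, using $L^\infty$ on a countable space.

\section{Spaces that are not Borel}
\label{sec:nonBorel}

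In this section, $X=L^p$ with an arbitrary $p\in[1,\infty)$, and we write $C=C_{L^p}$. Neither of the two spaces below depends on $p$. In the first one, all conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:dense} fail, although it differs from its compact completion only by a null set.

\begin{exa}
\label{exa:fan}
Let $K\subset[0,1]$ be the ternary Cantor set with its natural probability measure $\nu$. Partition $K$ into Bernstein sets $A_2,A_3,\dots$, i.e., into sets each of which meets every uncountable compact subset of $K$. Each $A_n$ has outer $\nu$-measure~$1$.

Let $I=[-1,0]\times\{0\}$ carry length measure, and let $\{(t,ta):0<t\le1,\ a\in K\}$ carry the measure $dt\,d\nu(a)$. From the latter set, remove the null set
\[
 \{(1/k,a/k):a\in A_n,\ k\ge n\ge2\}
\]
and call the remainder $\Omega$. Let $\Pcal=I\cup\Omega$ with the Euclidean metric.

The slope $a$ is constant along any curve in $\Omega$, and each ray has gaps arbitrarily close to the origin. Thus, no curve joins $I$ to $\Omega$, and $\chi_I\in N^{1,p}$ has the upper gradient $0$.

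Let $0<\tau<1$ and $\Omega_\tau=\{(t,ta)\in\Omega:t<\tau\}$. Suppose that $v\in N^{1,p}$ has an upper gradient $g$ and that $v\ge1$ on $\Omega_\tau$. Take $n>1/\tau$. For $a\in A_n$, the segment $\{(t,ta):1/n<t\le1\}$ lies in $\Pcal$ and meets $\Omega_\tau$. Averaging the upper gradient inequality over the endpoints with $t\in(1/2,1)$ gives
\[
 1\le2\int_0^1(|v|+g)(t,ta)\,dt
\]
for every $a\in A_n$ for which the integral is defined. By Fubini's theorem, the integral is an a.e.\ defined $\nu$-measurable function of $a$. Since $A_n$ has full outer measure, the inequality holds for $\nu$-a.e.\ $a\in K$. Therefore,
\begin{equation}
\label{eq:fan}
 \|v\|_{L^p(\Omega)}+\|g\|_{L^p(\Omega)}\ge\tfrac12.
\end{equation}

In particular, $C(\Omega_\tau)\ge1/2$ for all $\tau$. The origin has capacity at least $1$, because $|v(0,0)|\le\int_I(|v|+g)\,ds$ for all $v\in N^{1,p}$ with upper gradient $g$. So the complement of any set of capacity less than $1/2$ contains the origin and meets every $\Omega_\tau$. Hence, \emph{$\chi_I$ is not even weakly quasi-continuous}, and \emph{continuous functions are not dense in $N^{1,p}$} by Proposition~\ref{pro:known}.

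Finally, $C(I)=1$, whereas~\eqref{eq:fan} shows that every open set containing $I$ has capacity at least $\min\{5/4,(1+4^{-p})^{1/p}\}>1$. Thus, \emph{$C$ is not outer}.
\end{exa}

Doubling and a Poincar\'e inequality cannot replace the Borel condition in Theorem~\ref{thm:main}. To show this, we need a lemma. From now on, a \emph{line} is a line in $\Rbb^3$ parallel to a coordinate axis, and $\mathfrak c$ is the cardinality of $\Rbb$.

\begin{lem}
\label{lem:continuum}
Let $\mathcal S$ be a family of fewer than $\mathfrak c$ pairwise disjoint lines and singletons. If $\mathcal S$ covers a non-empty compact connected set $Z$, then $Z$ lies in one member of $\mathcal S$.
\end{lem}

\begin{proof}
Suppose first that $Z$ cannot be covered by countably many lines. Remove from $Z$ all relatively open sets that can be so covered. By the Lindel\"of property, the compact remainder is non-empty and none of its non-empty relatively open subsets lies in a line. Each such subset therefore contains two points that differ in at least two coordinates. This is an open condition on the pair, so a Cantor scheme produces $\mathfrak c$ points of $Z$, no two of which lie on a line. They cannot be covered by $\mathcal S$.

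Thus, countably many lines $\ell$ cover $Z$. If $\ell\notin\mathcal S$, then the compact set $\ell\cap Z$ has fewer than $\mathfrak c$ points, so it is countable. Hence, $Z$ meets only countably many members of $\mathcal S$. By Sierpi\'nski's theorem~\cite[Theorem~6.1.27]{Eng}, a continuum has no partition into countably many, and at least two, non-empty closed sets.
\end{proof}

\begin{thm}
\label{thm:PI}
There are an Ahlfors $3$-regular space $\Pcal\subset\Rbb^3$ supporting a $1$-Poincar\'e inequality and a set $E\subset\Pcal$ such that $C(E)=0$, while $C(G)=\infty$ for every open set $G\supset E$. The function $\chi_E\in N^{1,p}$ is not quasi-continuous.
\end{thm}

\begin{proof}
Let $\Pi_i=\{x\in\Rbb^3:x_i=0\}$. We well-order the following $\mathfrak c$ tasks so that each has fewer than $\mathfrak c$ predecessors. Each selected line or point is required to be disjoint from all those selected earlier.
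\begin{itemize}
\item[(i)] For each $i$ and each compact $K\subset\Pi_i$ of positive area, select a line orthogonal to $\Pi_i$ that meets $K$.
\item[(ii)] For each compact $K\subset\Pi_3$ of positive area, select a point of $K$ and put it into $E$.
\item[(iii)] For each compact connected $Z\subset\Rbb^3$ with more than one point, select a point of $Z$, unless $Z$ lies in a line selected earlier.
\end{itemize}
Task (iii) can be carried out by Lemma~\ref{lem:continuum}. In (i) and (ii), the projections of the earlier selections to the plane of $K$ lie in fewer than $\mathfrak c$ lines. These do not cover $K$, since by Fubini's theorem there are $\mathfrak c$ parallel lines each meeting $K$ in $\mathfrak c$ points.

Let $\Pcal$ be the union of $E$ and of the selected lines, with the Euclidean metric. The points selected in (iii) lie outside $\Pcal$. Hence, every non-constant curve in $\Pcal$ lies in a selected line and misses $E$.

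By (i), $\Pcal$ meets every compact set of positive volume. So $\mu(A\cap\Pcal)=|A|$, for Borel sets $A\subset\Rbb^3$, is a well-defined Borel measure on $\Pcal$, which we complete. It satisfies $\mu(B(x,r))=\frac43\pi r^3$ and $\mu(E)=0$. Since $0$ is an upper gradient of $\chi_E$, we have $\chi_E\in N^{1,p}$ and $C(E)=0$.

Let $B$ be a ball in $\Rbb^3$, and suppose that $v$ and its upper gradient $g$ are integrable on $B\cap\Pcal$. There are Borel functions $\tilde v,\tilde g$ on $\Rbb^3$ that agree with $v,g$ on $(B\cap\Pcal)\setminus N$, where $N\subset\Rbb^3$ is a Borel null set. Almost every line $\ell$ orthogonal to $\Pi_i$ meets $N$ in zero length and has $\tilde v$ and $\tilde g$ integrable on $\ell\cap B$. If such a line has been selected, then $v$ is absolutely continuous on $\ell\cap B$, and
\[
 \Bigl|\int_\ell\tilde v\,\partial_i\varphi\,ds\Bigr|\le\int_\ell\tilde g\,|\varphi|\,ds\quad\text{for all }\varphi\in C_c^\infty(B).
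\]
For a fixed $\varphi$, both sides are measurable functions of $\ell$. By (i), the inequality therefore holds for almost every line orthogonal to $\Pi_i$. Integrating over the lines, we see that $\tilde v\in W^{1,1}(B)$ and $|\partial_i\tilde v|\le\tilde g$ a.e. The Euclidean Poincar\'e inequality now gives
\[
 \int_{B\cap\Pcal}|v-v_B|\,d\mu\le c\,\diam(B)\int_{B\cap\Pcal}g\,d\mu,
\]
where $v_B$ is the mean of $v$ over $B\cap\Pcal$ and $c$ is an absolute constant. This is the $1$-Poincar\'e inequality on $\Pcal$.

Let $G=O\cap\Pcal$ contain $E$, where $O\subset\Rbb^3$ is open. By (ii), $\Pi_3\setminus O$ has zero area. Suppose that $v\in N^{1,p}$ satisfies $v\ge1$ on $G$. By the previous paragraph, $v$ corresponds to a function $\tilde v\in W^{1,p}(\Rbb^3)$, and $\tilde v\ge1$ a.e.\ in $O$. The trace of $\tilde v$ is then at least $1$ a.e.\ on $\Pi_3$. This is impossible, since the trace belongs to $L^p(\Pi_3)$. Hence, $C(G)=\infty$.

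Finally, if $U\subset\Pcal$ is open and $\chi_E|_{\Pcal\setminus U}$ is continuous, then $U\cup E$ is open. Thus, $C(U)=C(U\cup E)=\infty$, and $\chi_E$ is not quasi-continuous.
\end{proof}

\end{document}
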